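\documentclass[preprint,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\providecommand{\mc}[1]{\mathcal{#1}}
\providecommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{An exact criterion for long range correlations in stochastic models of sequence evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random mutations, duplications, insertions and deletions can create long range correlations in a growing sequence. It has been argued that
every master equation with the form of a sum of probabilities does so. We determine exactly when it happens. Our models have arbitrary local
rewriting rules, including context dependent substitutions of any strength, provided that the length changing events occur at rates independent
of the letters. We prove that the stationary correlations have a complete asymptotic expansion in powers of the distance and its logarithm. They
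are nonsummable if and only if the slowest relaxation rate $\kappa$ of the word frequencies is at most half the growth rate $\lambda$, and their
exponent is then $2\kappa/\lambda$. The range of this relation cannot be enlarged, since there are models with independent letters arbitrarily
close to the threshold. We also prove the exponent formula of Messer, L\"assig and Arndt for segmental processes, and show that a local
selection can cancel the correlations created by duplications exactly.
\end{abstract}
\maketitle

Correlations that decay as a power of the distance have been observed in DNA since the early nineties \cite{LiKaneko,Peng}. Li showed that a
local random dynamics can produce them if the sequence grows \cite{Li}. Messer, Arndt and L\"assig \cite{MAL,MLA} studied a binary chain in which
letters mutate at rate $\mu$, while segments of length $k$ are duplicated, randomly inserted and deleted at rates $\delta_k$, $\gamma^+_k$ and
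$\gamma^-_k$. For the correlation of two letters at a distance $r$ they found
\begin{align}\label{MLAlaw}
c(r)\propto r^{-\alpha_1},\qquad
\alpha_1=\frac{4\mu+2\sum_k k\gamma_k^+}{\sum_k k\,(\delta_k+\gamma^+_k-\gamma^-_k)} .
\end{align}
Their solution is exact for single letter duplications and mutations, and uses a continuum approximation for segmental processes.
Salgado-Garc\'ia and Ugalde proved power law bounds for Li's model in a range of mutation probabilities \cite{SGU}. Lin and Tegmark derived power
laws for a class of context free grammars from the eigenvalues of a finite matrix \cite{LinTegmark}. These calculations rely on a closed equation
for pairs of letters. Such an equation is in general lost when the fate of a letter depends on its neighbors, as it does for CpG mutations or
under selection. A general framework of random grammars is due to Malyshev \cite{Malyshev}, and correlations in context dependent grammars have
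been explored numerically \cite{Nakaishi,Toji}.

A much more general answer was proposed by Oikonomou \cite{Oik}. From an identity of the $q$-algebra he concluded that any model built on a sum
of products of probabilities has long range correlations and nonexponential distributions, and he saw in this a difficulty for natural selection.
That argument does not compute a correlation function, and we shall see that the conclusion is false without a further condition. In this Letter
we find the necessary and sufficient condition, together with the exponent, for a class of models in which no closed equation for pairs is
assumed. We first describe the relaxation in time. We then derive the expansion of the spatial correlations and identify its exponents. A sum
rule shows that the leading amplitude cannot vanish, and this gives the criterion, Eq.~(\ref{Main}). Examples and the biological interpretation
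come last.

We begin with the models. Let $\mc A$ be a finite alphabet with at least two letters. A model is a finite list of \emph{rules}. Rule $j$ is a map
$F_j:\mc A^{a_j}\to\mc A^{b_j}$, with $1\le a_j,b_j\le\ell$. At every position of the chain, at rate $\rho_j>0$, it replaces the input block of
$a_j$ letters by its image, the output block. We put
\begin{align}
d_j=b_j-a_j,\qquad \lambda=\sum_j\rho_jd_j,\qquad \sigma(z)=\sum_j\rho_j\,(z^{d_j}-1),
\end{align}
and make three assumptions.
\begin{itemize}
\item[(H1)] The chain grows: $\lambda>0$.
\item[(H2)] The greatest common divisor of the $d_j$ is one.
\item[(H3)] All point mutations occur: for each letter, the list contains the rule with $a_j=b_j=1$ that overwrites a site with that letter.
\end{itemize}
A rule with a random output is a mixture of deterministic rules. A substitution $w\to w'$ between words of equal length is the rule that maps $w$
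to $w'$ and fixes all other words. Thus substitution rates may depend on any finite context. The outcome of a length changing event may also
depend on the context, but its total rate may not.

The state of an infinitely long chain is a shift invariant probability measure $\nu$ on $\mc A^{\mathbb Z}$, that is, the list of its word
frequencies. Let $V_n$ be the space of complex functions of a window of $n$ letters, with the maximum norm, and $V_0=\mathbb C$. For $n\ge1$ the
output block of rule $j$ can meet the window in $n+b_j-1$ positions $i$. For each of them we express $f\in V_n$ through the letters present
before the event. This gives a function $\Phi_{j,i}f$, whose window consists of the input block and the untouched sites of the window of $f$. The
master equation is
\begin{align}\label{Master}
\frac{d}{dt}\,\nu_t(f)=\nu_t(Lf),\qquad Lf=\sum_j\rho_j\sum_{i=1}^{n+b_j-1}\left(\Phi_{j,i}f-f\right),
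\end{align}
with $L=0$ on $V_0$. The loss term combines the destruction of words, at rate $\sum_j\rho_j(n+a_j-1)$, with their dilution, at rate $\lambda$. For
$\theta\ge1$ let $B_\theta$ be the Banach space of sequences $f=(f_n)_{n\ge0}$, $f_n\in V_n$, with norm $\sum_n\theta^n\|f_n\|$. We call $f$
\emph{local} if it has finitely many nonzero components. We write $f^{(i)}(x)=\sum_nf_n(x_{i+1},\dots,x_{i+n})$ and $\nu(f)=\nu(f^{(0)})$. The
operator $L$ is bounded from $B_{\theta'}$ to $B_\theta$ whenever $\theta'>\theta$. The symbols $K,K',K''$ denote constants that may change from
place to place.

To solve Eq.~(\ref{Master}), let a function jump from $f$ to $\Phi_{j,i}f$ at rate $\rho_j$, and let $P_tf$ be its mean at time $t$. The jumps
are linear and do not increase the maximum norm. The length $n_t$ of the window is a Markov chain with bounded steps and rates $O(n)$, so it does
not explode. Apart from a bounded number of positions at the two ends, rule $j$ changes $n$ into $n-d_j$. The generator of $n_t$ therefore maps
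\begin{align}\label{Lyap}
\theta^n\longmapsto\left[\,n\,\sigma(1/\theta)+O(1)\,\right]\theta^n .
\end{align}
Since $\sigma(1)=0$ and $\sigma'(1)=\lambda>0$, we have $\sigma(1/\theta)<0$ in some interval $1<\theta<\theta_0$. Unless we say otherwise,
$\theta$ is any number in this interval. By Eq.~(\ref{Lyap}), $\ee^{-Kt}(\theta\ee^{\epsilon t})^{n_t}$ is a supermartingale for $0\le t\le1$ if
$\epsilon>0$ is small and $K$ is large. Hence
\begin{align}\label{Smooth}
\|P_t\|_{B_\theta\to B_{\theta\exp(\epsilon t)}}\le\ee^{Kt},\qquad 0\le t\le1,
\end{align}
with constants that are locally uniform in $\theta$ and in the rates. Thus $P_t$ is a strongly continuous semigroup on $B_\theta$, whose generator
acts as $L$. It is compact for $t>0$, because each $V_n$ has finite dimension, which makes the embedding $B_{\theta'}\subset B_\theta$ compact for
$\theta'>\theta$.

We say that a function of $t$ with values in a Banach space has an \emph{expansion to order} $c$ if, for $t\to\infty$, it is a finite sum of terms
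$t^k\ee^{-\omega t}v_{\omega,k}$ plus $O(\ee^{-ct})$. The terms with $\re\omega<c$ are unique. The expansion is \emph{complete}, written $\simeq$,
if it exists to every order. The spectral theorem for compact semigroups \cite[Sec.~V.3]{EngelNagel} gives the complete expansion, in operator
norm,
\begin{align}\label{Spectral}
P_t\simeq\sum_\omega\ee^{-\omega t}\,\ee^{t(L+\omega)}\,\Pi_\omega .
\end{align}
Here the $-\omega$ are the eigenvalues of the generator, finitely many $\omega$ lie in each half plane $\re\omega<c$, and $\Pi_\omega$ is a
projection of finite rank on whose range $L+\omega$ is nilpotent.

Let $E_+$ and $E_-$ be the operators $V_n\to V_{n+1}$ that add an unused site on the right and on the left of the window. An event that meets only
unused sites changes a function by at most a shift. Hence $\nu(P_tE_\pm f)=\nu(P_tf)$, and $\nu_t(f)=\nu(P_tf)$ defines a state. It solves
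Eq.~(\ref{Master}), and differentiating $\nu_s(P_{t-s}f)$ in $s$ shows that the solution is unique. By Eq.~(\ref{Lyap}), $n_t$ returns to a bounded
set infinitely often. By (H3), at each return there is a probability bounded away from zero that the next jumps overwrite the whole window. So the
jumping function eventually becomes constant, and $\nu_t$ converges to a stationary state $\pi$ that does not depend on $\nu$. Overwriting the
window with a prescribed word shows that every word has positive probability in $\pi$.

Only observables that distinguish between states can show relaxation. We therefore introduce the closed $P_t$-invariant subspace
\begin{align}
\mc N=\{f\in B_\theta:\ \nu(f)\text{ has the same value in all states }\nu\}.
\end{align}
Let $\Omega$ be the set of those $\omega$ for which the range of $\Pi_\omega$ is not contained in $\mc N$. These are precisely the exponents that
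occur in the expansion of $\nu_t(f)-\pi(f)$ for some state $\nu$ and some local $f$, so $\Omega$ does not depend on $\theta$. The \emph{slowest
relaxation rate of the word frequencies} is
\begin{align}
\kappa=\min_{\omega\in\Omega}\re\omega ,
\end{align}
where the minimum of an empty set is $\infty$. Since $\nu_t\to\pi$, we have $\kappa>0$.

We shall need the structure of $\mc N$. Fix a letter $o$. Let $T_+$ and $T_-$ be the operators $V_n\to V_{n-1}$ that set the last and the first
letter equal to $o$, with $T_\pm=0$ on $V_0$. They commute, have norm at most $1/\theta$, and satisfy $T_\pm E_\pm=1$. Consequently
\begin{align*}
f=(1-E_\pm T_\pm)(1-T_\pm)^{-1}f+(E_\pm-1)\,T_\pm(1-T_\pm)^{-1}f ,
\end{align*}
and the first term lies in $\ker T_\pm$. We apply this identity with the upper sign, and then apply it with the lower sign to the first term. The
second step preserves $\ker T_+$, because $T_+=T_-$ on $V_1$ and $T_+E_-=E_-T_+$ on $V_n$ for $n\ge1$. We obtain
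\begin{align}\label{Decomp}
f=h+(E_+-1)u+(E_--1)v,\qquad h,u,v\in B_\theta,
\end{align}
where $h_n(w)=0$ for every word $w$ that begins or ends with $o$. Suppose that $h\notin V_0$, and let $w$ be a shortest nonempty word with
$h_n(w)\ne0$. The sum of the shifts of $h-h_0$ over one period of the chain $\cdots wo^kwo^k\cdots$ is $h_n(w)+O(k\theta^{-k})$. On the constant
chain $\cdots ooo\cdots$ the function $h-h_0$ vanishes. Hence $f\notin\mc N$. It follows that
\begin{align}\label{Null}
\mc N=V_0+(E_+-1)B_\theta+(E_--1)B_\theta .
\end{align}

We now turn to the correlations. For $f\in V_n$, $g\in V_m$ and $r\ge0$ we define
\begin{align}
C_r(f,g)=\cov\big(f^{(0)},g^{(n+r)}\big),\qquad \cov(u,v)=\pi(uv)-\pi(u)\pi(v),
\end{align}
so that $r$ letters lie between the two windows, and we extend $C_r$ bilinearly. Let $X_\theta$ be the Banach space of bounded bilinear forms on
$B_\theta$, with norm $\|\cdot\|_\theta$. Then $\|C_r\|_1\le2$. Let $R_kf$ be the sum of the terms $\rho_j\Phi_{j,i}f$ whose output block extends
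$k$ sites beyond the right end of the window, and define $R'_k$ in the same way for the left end. For $k\ge1$ each rule contributes at most one
term, so these operators are bounded on every $B_\theta$. On forms we put
\begin{align*}
(\mc MU)(f,g)=U(Lf,g)+U(f,Lg),\qquad(\mc R_kU)(f,g)=U(R_kf,g)+U(f,R'_kg).
\end{align*}
We apply the stationarity condition to the product $f^{(0)}g^{(n+r)}$ with $r\ge\ell$. An output block cannot meet both windows. It lies between
them in $r-b_j+1$ positions, and then the earlier gap was $r-d_j$. If it meets a window and covers $k$ sites of the gap, the gap next to the new
window is $r-k$. The product $\pi(f)\pi(g)$ satisfies the resulting equation by itself, since $\pi(Lf)=\pi(Lg)=0$. Therefore
\begin{align}\label{Rec}
\sum_j\rho_j(r-b_j+1)(C_{r-d_j}-C_r)+\mc MC_r+\sum_{k=1}^{\ell-1}\mc R_k(C_{r-k}-C_r)=0,\qquad r\ge\ell .
\end{align}
The generating function $G(z)=\sum_{r\ge0}C_rz^r$ obeys $\|G(z)\|_1\le2/(1-|z|)$, and Eq.~(\ref{Rec}) becomes
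\begin{align}\label{ODE}
-z\sigma(z)\,G'(z)&=\left[\mc M+\lambda+H(z)\right]G(z)+Y(z),\\
H(z)&=\sum_j\rho_j(1-a_j)(z^{d_j}-1)+\sum_{k=1}^{\ell-1}(z^k-1)\mc R_k .\nonumber
\end{align}
Here $Y$ collects the terms with $r<\ell$. It is a Laurent polynomial whose coefficients belong to $X_\theta$ for every $\theta>1$. Note that
$H(z)$ is bounded on every $X_\theta$ and that $H(1)=0$.

The operator $\mc M$ is unbounded, but Eq.~(\ref{ODE}) can be solved locally by the method of Ovsyannikov \cite{Ovs}. For $f\in V_n$, the sum $Lf$
has $O(n)$ terms of length at most $n+\max_j(-d_j)_+$, and $O(1)$ further terms of length at most $n+3\ell$. Since
$n(\theta/\theta')^n\le1/\ln(\theta'/\theta)$, we get, for any $\Theta>1$,
\begin{align}\label{Scale}
\|\mc MU\|_{\theta'}\le\left[\frac{K}{\ln(\theta'/\theta)}+K'\right]\|U\|_\theta,\qquad 1\le\theta<\theta'\le\Theta .
\end{align}
If all $d_j\ge0$, then $K$ does not depend on $\Theta$. Consider an equation $U'=\beta(z)\{[\mc M+\lambda+H]U+Y\}$, with a scalar $\beta$, whose
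coefficients are holomorphic and bounded for $|z-z_0|<R_0$. Let $U(z_0)\in X_\theta$. To estimate the $k$th term of the Picard series in
$X_{\theta'}$, we divide $[\ln\theta,\ln\theta']$ into $k$ equal steps. This gives the bound
$[Kk\sup|\beta|/\ln(\theta'/\theta)+K'']^k|z-z_0|^k/k!$, multiplied by $\|U(z_0)\|_\theta+O(1)$. So there is a holomorphic solution with values in
$X_{\theta'}$ for
\begin{align}\label{Radius}
|z-z_0|<\min\left\{R_0,\ \frac{\ln(\theta'/\theta)}{\ee K\sup|\beta|}\right\},
\end{align}
and it is $O(1+\|U(z_0)\|_\theta)$ in the disc of half this radius. It is unique, because the equation determines all derivatives of $U(z)(f,g)$ at
$z_0$ for local $f$ and $g$.

By (H2), $\re\sigma(z)<0$ at every point $z\ne1$ of the unit circle. Taking $z_0$ inside the unit disc and close to such a point, we see from
Eq.~(\ref{Radius}) that $G$ continues across it, with values in $X_\theta$ for any $\theta>1$. Near $z=1$ we have
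$\lambda/(z\sigma(z))=1/(z-1)+{}$a holomorphic function. Hence there is a holomorphic coordinate $\zeta=(1-z)(1+O(1-z))$ with
$d\ln\zeta/dz=\lambda/(z\sigma(z))$. We put $\zeta=\ee^{-\lambda t}$ and $U(t)=G(z)$. Then
\begin{align}\label{TimeODE}
\frac{dU}{dt}=(\mc M+\lambda)U+HU+Y ,
\end{align}
where $H$ and $Y$ are convergent power series in $\ee^{-\lambda t}$ for $\re t\ge t_0$, and $H$ has no constant term. For any $\psi<\pi/2$, the
points with $\lambda|\im t|\le\psi$ and large $\re t$ correspond to points of the unit disc, and there $\|U\|_1=O(\ee^{\lambda\re t})$. The radius
(\ref{Radius}) for Eq.~(\ref{TimeODE}) does not depend on $\psi$. Choosing $\psi$ close to $\pi/2$, we continue $U$ to a half strip
\begin{align}\label{Strip}
\lambda|\im t|\le\psi_1,\quad\re t\ge t_1,\qquad\text{with }\psi_1>\pi/2\ \text{ and }\ \|U(t)\|_\theta=O(\ee^{\lambda\re t}).
\end{align}

Next we expand $U$ for real $t$. Let $(\mc T_tU)(f,g)=\ee^{\lambda t}U(P_tf,P_tg)$. By Eq.~(\ref{Spectral}), $\mc T_t$ has a complete expansion as
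an operator on $X_\theta$. Differentiating $(\mc T_{t-s}U(s))(f,g)$ in $s$, for local $f$ and $g$, gives
\begin{align}\label{Duhamel}
U(t)=\mc T_{t-t_0}U(t_0)+\int_{t_0}^t\mc T_{t-s}\,[HU+Y](s)\,ds .
\end{align}
Suppose that $U$ has an expansion to order $c$, which is true for $c=-\lambda$. Then $HU+Y$ has one to order $c+\lambda$. Now a convolution of two
functions with expansions to order $c'$ has an expansion to every order below $c'$. Indeed, two explicit terms give explicit terms. The
convolution of $t^k\ee^{-\omega t}$, $\re\omega<c'$, with a remainder is treated by writing $\int^t=\int^\infty-\int_t^\infty$, which gives
explicit terms plus $O(\ee^{-c't})$. All other contributions are $O(t^K\ee^{-c't})$. Thus Eq.~(\ref{Duhamel}) improves the order from $c$ to
$c+\lambda/2$, and by induction the expansion of $U$ is complete.

This expansion is also valid off the real axis. Its exponents satisfy $\re\omega\ge-\lambda$, so the remainder of order $c$ is
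$O(\ee^{(\lambda+1)\re t})$ in the half strip (\ref{Strip}), and it is $O(\ee^{-ct})$ on the axis. Fix $\psi_2\in(\pi/2,\psi_1)$. We apply the two
constants theorem in rectangles of width two, with one side on the axis and the opposite side on the edge of the strip. For
$\lambda|\im t|\le\psi_2$ it bounds the remainder by a constant times $\exp\{[-\vartheta c+(1-\vartheta)(\lambda+1)]\re t\}$, where $\vartheta>0$
does not depend on $c$. Since $c$ is arbitrary, $G$ has an expansion to all orders in terms $(1-z)^{\tau}\ln^k(1-z)$, $\tau\in\mathbb C$, in a
sector $|\arg(1-z)|\le\psi_3$ with $\psi_3>\pi/2$. Moreover, $G$ is holomorphic in the intersection of this sector with a disc $|z|<1+\epsilon$.

These are the hypotheses of the transfer theorem of Flajolet and Odlyzko \cite{FO}. It states that a remainder $O(|1-z|^c)$ in such a domain has
Taylor coefficients $O(r^{-c-1})$, and that the coefficients of $(1-z)^\tau\ln^k(1-z)$ have a complete expansion in terms
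$r^{-\tau-1-i}\ln^{k'}r$ with integers $i,k'\ge0$. Its proof, a contour estimate, applies unchanged to values in a Banach space. We conclude that
\begin{align}\label{Expansion}
C_r\simeq\sum_{s\in\mc S}r^{-s}\,p_s(\ln r)\qquad\text{in the norm of }X_\theta ,
\end{align}
to all orders in $1/r$. The $p_s$ are nonzero polynomials with coefficients in $X_\theta$, and each half plane $\re s<c$ contains finitely many
points of $\mc S$. Since local functions are dense, $\mc S$ does not depend on $\theta$. The \emph{correlation exponent} of the model is
$\alpha=\min_{s\in\mc S}\re s$.

To identify the exponents, call $s\in\mc S$ \emph{primary} if none of $s-1,s-2,\dots$ lies in $\mc S$. For such an $s$, the difference
$C_{r+1}-C_r$ has no term with $r^{-s}$. We have $C_r(E_+f,g)=C_{r+1}(f,g)$ and $C_r(E_-f,g)=C_r(f,g)$, and the mirror relations for $g$. By
Eq.~(\ref{Null}), $p_s$ therefore vanishes whenever one of its two arguments lies in $\mc N$. Collecting the terms with $r^{-s}$ in Eq.~(\ref{Rec})
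gives
\begin{align}\label{Indicial}
\lambda\,p_s'(y)=(\mc M+\lambda s)\,p_s(y).
\end{align}
Hence $\ee^{\lambda st}p_s(y-\lambda t)(P_tf,P_tg)$ does not depend on $t$, that is,
\begin{align*}
p_s(y)(P_tf,P_tg)=\ee^{-\lambda st}\,p_s(y+\lambda t)(f,g).
\end{align*}
We insert Eq.~(\ref{Spectral}) on the left. The terms with $\omega\notin\Omega$ drop out, and the uniqueness of expansions gives
$\lambda s=\omega+\omega'$ with $\omega,\omega'\in\Omega$. Thus
\begin{align}\label{Exponents}
\mc S\subset\left\{\frac{\omega+\omega'}{\lambda}+k:\ \omega,\omega'\in\Omega,\ k=0,1,2,\dots\right\},\qquad\alpha\ge\frac{2\kappa}{\lambda}>0 .
\end{align}
In particular, $C_r\to0$ and $r(C_{r+1}-C_r)\to0$.

So far all amplitudes could be zero. To exclude this we derive a sum rule. For $f\in V_n$ and $g\in V_m$ let
\begin{align}
\chi_N(f,g)=\sum_{i=-m-N}^{n+N}\cov\big(f^{(0)},g^{(i)}\big),
\end{align}
which is the sum over all relative positions with at most $N$ letters between the windows. Let $D_jf$ be the change of the total count
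$\sum_if^{(i)}$ when rule $j$ acts at the origin. It is the sum of $f$ over the new windows that meet the output block, minus the sum over the old
windows that meet the input block, regarded as a function of the old chain. We put $D_j=0$ on $V_0$. Then $D_j$ is bounded from $B_\theta$ to the
continuous functions of the chain. Up to shifts of its terms, $\sum_j\rho_jD_jf$ equals $(L+\lambda)f$ for $f\in V_n$, $n\ge1$. Writing
$f^\circ_n=f_n-\pi(f_n)$, we define the bounded form
\begin{align}
Q(f,g)=\sum_j\rho_j\,\pi\big(D_jf^\circ\,D_jg^\circ\big).
\end{align}
It satisfies
\begin{align}\label{Qpos}
Q(f,\bar f)>0\qquad\text{for every }f\notin\mc N .
\end{align}
To see this, take $h$ and $w$ as after Eq.~(\ref{Decomp}), and write $w$ letter by letter into the constant chain. The total count of $f^\circ$
changes by $h_n(w)\ne0$. Hence $D_jf^\circ$ is not identically zero for one of the rules of (H3). This function is continuous, and every word has
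positive probability, so Eq.~(\ref{Qpos}) follows.

Take $f\in V_n$ and $g\in V_m$ of mean zero, and let $W=\sum_{i=-m-N}^{n+N}f^{(0)}g^{(i)}$. Stationarity gives
$\sum_j\rho_j\pi(D_jW)=\lambda\chi_N(f,g)$. On the other hand, $D_jW$ is the change of the sum of $f^{(i)}g^{(i')}$ over all pairs of windows with
at most $N$ letters between them. There are three kinds of pairs. Those that lie entirely on one side of the block contribute nothing. Those in
which at least one window meets the block contribute, by the product rule for differences,
\begin{align*}
D_jf\,D_jg+D_jf\sum_{|i|\le N}g^{(i)}+D_jg\sum_{|i|\le N}f^{(i)} .
\end{align*}
Here we have moved the cutoffs by bounded amounts. This changes the mean by a bounded number of covariances at distance $N+O(1)$, and so by
$o(1)$. Finally, for each order of $f$ and $g$ there are $r-a_j+1$ pairs with gap $r\ge a_j$ on opposite sides of the block, and their gap becomes
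$r+d_j$. Their mean contribution is
\begin{align*}
\sum_r(r-a_j+1)\left[C_r(f,g)+C_r(g,f)\right]\left(1_{r+d_j\le N}-1_{r\le N}\right),
\end{align*}
which equals $-d_jN[C_N(f,g)+C_N(g,f)]+o(1)$. Summing over the rules, we obtain for $N\to\infty$
\begin{align}\label{SumRule}
\big((\mc M+\lambda)\chi_N\big)(f,g)-\lambda N\left[C_N(f,g)+C_N(g,f)\right]+Q(f,g)\longrightarrow0 .
\end{align}
Adding constants to $f$ or $g$ changes no term, so this holds for all local functions. It also holds on $B_\theta$. Indeed, by
Eq.~(\ref{Expansion}) with a smaller $\theta$, the left side is a finite sum of terms $N^\tau\ln^kN$, $\re\tau\ge0$, with coefficients in
$X_\theta$, plus $o(1)$ in norm. These coefficients vanish on local functions, and hence they are zero.

Now let $\omega\in\Omega$ with $\re\omega\le\lambda/2$. Starting from a vector outside $\mc N$ in the range of $\Pi_\omega$, and applying $L+\omega$
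repeatedly, we find $\varphi\notin\mc N$ with $(L+\omega)\varphi\in\mc N$. Since $\alpha>0$, every $s\in\mc S$ with $\re s\le1$ is primary. By
Eq.~(\ref{Indicial}), the polynomial $p(y)=p_s(y)(\varphi,\bar\varphi)$ then obeys $\lambda p'=(\lambda s-2\re\omega)p$. It is constant if
$\lambda s=2\re\omega$ and zero otherwise. Therefore, for some real $A$ and some $\epsilon>0$,
\begin{align}\label{Pure}
\re C_r(\varphi,\bar\varphi)=A\,r^{-2\re\omega/\lambda}+O(r^{-1-\epsilon}).
\end{align}
The form $\chi_N$ is symmetric, with $\chi_N((E_+-1)u,g)=C_{N+1}(u,g)$ and $\chi_N((E_--1)u,g)=C_{N+1}(g,u)$. By Eq.~(\ref{Null}) it tends to zero
if one of its arguments lies in $\mc N$. So the sum rule reads
\begin{align}\label{SumRule2}
(2\re\omega-\lambda)\,\chi_N(\varphi,\bar\varphi)+2\lambda N\re C_N(\varphi,\bar\varphi)\longrightarrow Q(\varphi,\bar\varphi)>0 .
\end{align}
By dominated convergence, $\chi_N(\varphi,\bar\varphi)$ differs by $o(1)$ from $\sum_{|i|\le N}\cov(\varphi^{(0)},\bar\varphi^{(i)})$. The Ces\`aro
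means of the latter sums are variances per site, so $\limsup\chi_N(\varphi,\bar\varphi)\ge0$. If $A<0$, then $\chi_N(\varphi,\bar\varphi)\to-\infty$,
which is impossible. If $A=0$, then $\chi_N(\varphi,\bar\varphi)$ has a nonnegative limit, and the left side of Eq.~(\ref{SumRule2}) has a
nonpositive limit, which is again impossible. Hence $A>0$, and $2\re\omega/\lambda$ belongs to $\mc S$. Together with Eq.~(\ref{Exponents}) this
gives
\begin{align}\label{Main}
\alpha=\frac{2\kappa}{\lambda}\le1\quad\text{if }\ \kappa\le\frac\lambda2,\qquad\qquad
\alpha\ge\frac{2\kappa}{\lambda}>1\quad\text{if }\ \kappa>\frac\lambda2 .
\end{align}

A nonzero bounded form is nonzero on the indicators of some pair of words. When $\alpha<\infty$, the correlation of some pair is therefore
$r^{-\alpha}(\ln r)^k[\Psi(\ln r)+o(1)]$, where $k\ge0$ and $\Psi$ is a nonzero trigonometric polynomial with real frequencies. Since $|\Psi|$ has
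a positive mean, this is not absolutely summable if $\alpha\le1$. We have proved our main result.

\emph{Under (H1)--(H3), the stationary correlations have the complete expansion (\ref{Expansion}), with exponents restricted by
Eq.~(\ref{Exponents}). There are two words whose correlation is not absolutely summable if and only if $\kappa\le\lambda/2$. In that case the
correlation exponent is exactly $2\kappa/\lambda$.}

Half the growth rate is a familiar threshold for the fluctuations of multitype branching processes and urns \cite{KS,Janson}. It also appears in
the central limit theorem of Koram and Elishco for word counts under single letter rules \cite{KE}. In those settings a finite matrix governs the
mean counts. Here the hierarchy of word frequencies need not close at any length, and the conclusion concerns the correlation at each distance. As
a check, take single letter duplications at rate $\delta=4\mu$, and let $\varphi$ be the letter itself. Then $\omega=2\mu=\lambda/2$ and
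$Q=4\mu+\delta=2\lambda$, so Eq.~(\ref{SumRule2}) gives $A=1$. This agrees with the exact solution $c(r)=1/(r+1)$ of Ref.~\cite{MLA}.

We show next that the equality in Eq.~(\ref{Main}) cannot be extended to any larger range of $\kappa/\lambda$. Let $\mc A=\{\pm1\}$, and let $Z_a$
be a sum of $a$ independent fair signs. Fix a rational $\beta>1$ and numbers $1<q<q'<\sqrt\beta$. We claim that, for large integers $a$ and
$b=\beta a$,
\begin{align}\label{Convex}
\mathbb E\,(qZ_a-t)_+\le\mathbb E\,(Z_b-t)_+\qquad\text{for all real }t .
\end{align}
By symmetry it suffices to take $t\ge0$. Let $I(y)=\sum_{k\ge1}y^{2k}/[2k(2k-1)]$ be the Cram\'er function of a fair sign, and let
$T\ge4/(q'/q-1)$. For $T\sqrt b\le t<qa$ put $y=t/(qa)$, so that $(t+4\sqrt b)/b\le q'y/\beta<1$. Chernoff's bound gives
$\mathbb P(qZ_a>t)\le\ee^{-aI(y)}$. If we tilt the law of $Z_b$ to the mean $t+2\sqrt b$, then $t<Z_b<t+4\sqrt b$ has probability at least $3/4$,
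by Chebyshev's inequality. Undoing the tilt and using the convexity of $I$, we get
\begin{align*}
\mathbb P(Z_b>t)\ge\tfrac34\exp\left[-b\,I\big((t+4\sqrt b)/b\big)\right]\ge\tfrac34\exp\left[-(q'^2/\beta)\,aI(y)\right],
\end{align*}
where the last step uses that $I(y)/y^2$ increases. Since $aI(y)\ge T^2/2$ and $q'^2<\beta$, a large fixed $T$ gives
$\mathbb P(Z_b>t)\ge\mathbb P(qZ_a>t)$. For $t\ge qa$ this inequality is trivial, and integration proves Eq.~(\ref{Convex}) for $t\ge T\sqrt b$.
For $0\le t\le T\sqrt b$ we divide both sides of Eq.~(\ref{Convex}) by $\sqrt b$. They converge uniformly to the corresponding expressions for
Gaussians of variances $q^2/\beta$ and $1$, for which the inequality is strict. This proves the claim.

By Strassen's theorem \cite{Strassen}, Eq.~(\ref{Convex}) and the equality of the means yield a coupling with $\mathbb E(Z_b\,|\,Z_a)=qZ_a$.
Consider the random rule that reads the sum of $a$ letters, draws a new sum from this coupling, and writes a uniformly chosen word of length $b$
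with that sum. We give it the rate $1/(b-a)$. We add flips of single letters and insertions of a fair letter, each at rate $\epsilon$, so that
(H1)--(H3) hold with $\lambda=1+\epsilon$. Each of the three processes maps a uniformly distributed word to a uniformly distributed word. By
Eq.~(\ref{Master}), the uniform product measure is stationary. The mean letter decays exactly at the rate $(\beta-q)/(\beta-1)+3\epsilon$, which is
therefore an upper bound for $\kappa$. This bound tends to $1/2$ when $\epsilon\to0$, $q\to\sqrt\beta$ and then $\beta\to1$. Hence \emph{there are
binary models with $\kappa/\lambda$ arbitrarily close to $1/2$ whose stationary letters are independent.}

Although the correlations can vanish, the nonexponential behavior expected in Ref.~\cite{Oik} has a precise counterpart. Suppose that there are no
deletions, so that all $d_j\ge0$. Then $K$ in Eq.~(\ref{Scale}) does not depend on $\Theta$. We may use Eq.~(\ref{Radius}) repeatedly with
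$\theta'=\ee\theta$, now allowing arbitrarily large $\theta$, and the radius does not shrink. Thus, for local $f$ and $g$, the function $G(z)(f,g)$
continues along every path from the unit disc that avoids the zeros of $z\sigma(z)$. A power series has a singularity on its circle of
convergence, so the radius of convergence is either infinite or the modulus of a zero of $\sigma$. If all $d_j\in\{0,1\}$, then
$\sigma(z)=\lambda(z-1)$, and
\begin{align}\label{ZeroOne}
\limsup_{r\to\infty}|C_r(f,g)|^{1/r}\in\{0,1\}\qquad\text{for all local }f,g .
\end{align}
\emph{A chain that grows by single letters and has no deletions never has a finite nonzero correlation length, whatever its substitution rates
are.}

We give three applications. The first is that the long range regime is stable against every kind of context dependence. Fix the list of rules and
vary the rates, allowing some of them to vanish but keeping $\lambda>0$. The space $\mc N$ does not depend on the rates. By Eq.~(\ref{Spectral}),
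$\ee^{-\kappa}$ is the spectral radius of the compact operator induced by $P_1$ on $B_\theta/\mc N$. The operator $P_1$ is norm continuous in the
rates: on each $V_n$ this follows from Duhamel's formula, and for large $n$ its norm on $V_n$ is uniformly small by Eq.~(\ref{Smooth}). The
spectral radius is continuous on compact operators, so $\kappa$ is continuous. Duplications and deletions alone conserve the letter frequencies,
and so they have $\kappa=0$. Therefore, \emph{if arbitrary rules are added at sufficiently small rates to a growing duplication and deletion
dynamics, and (H2), (H3) hold, then $0<\alpha=2\kappa/\lambda<1$.}

The second application is Eq.~(\ref{MLAlaw}). Consider the segmental model of Ref.~\cite{MLA}, under (H1)--(H3), and let $c(r)=\pi(x_0x_r)$, with
$x_i=\pm1$. The mean letter is zero by symmetry. For $r\ge1$, Eq.~(\ref{Master}) gives
\begin{align}\label{Segment}
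\begin{aligned}
0=(\mc Gc)(r):={}&-4\mu\,c(r)+\sum_kr\delta_k\left[c(|r-k|)-c(r)\right]+\sum_kr\gamma_k^-\left[c(r+k)-c(r)\right]\\
&+\sum_k\gamma^+_k\left[(r-k)_+\,c(r-k)-(r+k)\,c(r)\right].
\end{aligned}
\end{align}
We insert the expansion of $c$ provided by Eq.~(\ref{Expansion}). Each of its primary terms $r^{-s}p(\ln r)$ obeys $p'=(s-\alpha_1)p$. So either
$c(r)\sim Ar^{-\alpha_1}$ with $A\ne0$, or $c$ decays faster than every power. Now $\mc G$ generates a nonexplosive walk that is killed at a rate of
at least $4\mu$, and $c(0)=1$. Hence $c(r)$ is the probability that this walk reaches zero from $r$. Without duplications it cannot do so. If some
$\delta_k>0$, then by (H2) it can pass from any large $r$ to a multiple of $k$ and descend to zero, so $c(r)>0$. For $s>\alpha_1$ we have
$\mc Gr^{-s}=[\lambda(s-\alpha_1)+o(1)]r^{-s}>0$ for $r\ge r_0$, with $r_0$ large. Choose $\epsilon>0$ so that $c(r)\ge\epsilon r^{-s}$ for
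$r_0-\ell\le r<r_0$. The difference $c(r)-\epsilon r^{-s}$ tends to zero, and $\mc G$ applied to it is negative for $r\ge r_0$. It therefore has no
negative minimum there, which excludes the fast decay. Thus \emph{$c(r)\sim Ar^{-\alpha_1}$ with $A>0$ if duplications occur, for every value of
$\alpha_1$, and $c(r)=0$ for all $r\ge1$ if they do not.}

The third application concerns selection. Let single letters be duplicated at rate $\delta>0$, and let $x_i$ flip at the Glauber rate
\cite{Glauber} $\mu+\frac\eta4x_i(x_{i-1}+x_{i+1})$, with $\mu>|\eta|/2$. A positive $\eta$ describes a selection against equal neighbors. Related
voter models on a growing line are studied in Ref.~\cite{RossFontana}. Here Eq.~(\ref{Master}) gives
\begin{align}\label{Selection}
(\delta r-\eta)\,c(r-1)=(\delta r+4\mu)\,c(r)+\eta\,c(r+1),\qquad r\ge1 .
\end{align}
If $\eta=k\delta$ for an integer $k\ge1$, we evaluate this equation at a maximum of $|c|$ on $r\ge k$ and find $c(r)=0$ for all $r\ge k$. For any
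other $\eta$, the quantity $M(r)=\sup_{i\ge r}|c(i)|$ never vanishes, since otherwise Eq.~(\ref{Selection}) would lead back to $c(0)=0$. Moreover
$M(r-1)\le(1+K/r)M(r)$ for large $r$, so $M$ is bounded below by a power of $r$. Inserting the expansion as before, we obtain
\begin{align}
c(r)\sim A\,r^{-(4\mu+2\eta)/\delta}\ \text{ with }A\ne0\qquad\text{if and only if}\qquad\eta/\delta\notin\{1,2,3,\dots\}.
\end{align}
For $\eta=\delta$ the cancellation is complete. The operator $L$ maps a product of letters at distinct sites to a linear combination of such
products. A constant term arises only from the product of two neighbors, and its coefficient is $\delta-\eta$. So the stationary letters are
independent, although the chain grows by duplications alone. A cancellation of a similar kind was discovered by Holroyd and Liggett, whose
insertion process generates finitely dependent colorings for three and four colors \cite{HL}.

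These results bear on the biological argument of Ref.~\cite{Oik}. Every model above has a master equation in the form of a sum, and yet some have
independent letters. The sum by itself therefore implies no correlations. Nor do long range correlations require the synchronized action of distant
parts of the chain, since all our rules are local. They arise when a fluctuation, which fades as $\ee^{-\kappa t}$, survives while the growth
stretches it over a distance $\ee^{\lambda t}$. They are also compatible with adaptation at the level of word frequencies. If the environment
changes the rates, these frequencies approach their new stationary values exponentially fast. Within our class, a stationary exponent
$\alpha\le1$ even fixes the rate of this approach, $\kappa=\alpha\lambda/2$, with no knowledge of the individual rules.

In summary, the correlations of a growing chain with local rules have a complete expansion whose exponents are determined by the relaxation rates
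of its word frequencies. They are of long range exactly when $\kappa\le\lambda/2$, and their exponent is then $2\kappa/\lambda$. Above this
threshold the amplitudes can vanish, and we have not classified the models in which they do. Our proof also leaves open the case in which the
rates of the length changing events depend on the letters, and it does not address the cluster sizes of the aggregation models discussed in
Ref.~\cite{Oik}.

\end{document}
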